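\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How to Round Slow Modes:\\ Quantum Metastability from a Constant Eigengap}
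\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ modes of an open quantum system decay much more slowly than all the others. Must they come from long-lived phases and protected qubits? Macieszczak, Gu\c{t}\u{a}, Lesanovsky and Garrahan argued in 2016 that they must. We prove this for every quantum Markov semigroup with detailed balance, as soon as the ratio $\gamma=\lambda_k/\lambda_{k+1}$ of consecutive decay rates is below an absolute constant. After the Hilbert space is at most doubled, the slow modes are $O(\sqrt\gamma)$-close in spectral norm to a direct sum of noiseless subsystems. The bound does not depend on $k$, on the dimension, or on the stationary state. The rate $\sqrt\gamma$ is optimal, and some enlargement is necessary. Without detailed balance, the theorem holds for the Hermitian part of the generator. Earlier dimension-free results assume almost idempotence in the diamond norm, which a constant eigengap does not provide.

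We give two applications. The first describes the metastable states in trace norm and shows that every trajectory spends most of its time near them. The second rounds channels that are almost idempotent in the Hilbert--Schmidt sense.
\end{abstract}

\section{Introduction}

Spectral clustering rests on the principle that $k$ small Laplacian eigenvalues, followed by a gap, signal $k$ clusters. This paper asks what such a gap signals for a quantum system.

When the slow modes do not decay at all, the answer is known. The stationary states of a quantum Markov semigroup are the states
\begin{equation}\label{eq:states}
\bigoplus_\alpha \rho_\alpha\otimes\tau_\alpha
\qquad\text{on}\qquad \bigoplus_\alpha \C^{n_\alpha}\otimes K_\alpha ,
\end{equation}
where the $\tau_\alpha$ are fixed density matrices and the $\rho_\alpha\succeq0$ are arbitrary, with total trace one (see \cite{BNPV}). The label $\alpha$ is a classical phase, and $\C^{n_\alpha}$ is a noiseless subsystem. The authors of \cite{MGLG} proposed that \eqref{eq:states} remains approximately valid whenever the spectrum of the generator splits into a slow part and a fast part.

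Here is the formal problem. A semigroup on $n\times n$ matrices with a faithful stationary state has a positive semidefinite Laplacian $L$ (Section~\ref{sec:qms}). Under detailed balance, its eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$ are the decay rates. Let $H$ be the span of the first $k$ eigenvectors. These behave like square roots of states, so the task is to approximate $H$ by a subspace of the form
\[
\bigoplus_\alpha M_{n_\alpha}\otimes\tau_\alpha^{1/2}.
\]
We measure the error by the largest angle between the two subspaces. Thus every slow mode has to be explained, including one that lives in a phase of tiny stationary weight.

Our main result achieves error $O(\sqrt{\lambda_k/\lambda_{k+1}})$ with an absolute constant. The method comes from Sinop's algorithm for rounding a subspace to a partition \cite{Sinop}. That algorithm finds clusters one at a time, \emph{boosts} each one so that errors do not accumulate, and \emph{unravels} the overlaps between them. We follow the same plan with matrix algebras in place of partitions. In our setting no nearby solution is promised, so the plan must also prove that one exists.

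\subsection{Related Work}

For classical chains, the passage from a spectral gap to metastable sets goes back to Davies \cite{Davies} and to Gaveau and Schulman \cite{GS}. Higher-order Cheeger inequalities \cite{LOT,Li} produce $k$ sets of small conductance, with a loss that grows with $k$. Oveis Gharan and Trevisan \cite{OT} partition a graph into $k$ expanders when $\lambda_{k+1}\gtrsim k^2\sqrt{\lambda_k}$. Sinop's guarantee is independent of $k$, provided that a good partition exists. Kun \cite{Kun} uses a spectral gap to improve almost invariant sets, and so decomposes most of a graph into expanders.

In the quantum case, \cite{MGLG} treats two slow modes and small perturbations of a semigroup that already has the structure \eqref{eq:states}. Channels that come with a decomposition into weakly coupled blocks are studied in \cite{PGT}.

The closest work is that of Kitaev \cite{Kitaev}. He proves that a channel $\Phi$ with $\|\Phi^2-\Phi\|_\diamond\le\varepsilon$ factors through a finite-dimensional $C^*$-algebra up to error $O(\varepsilon)$, in any dimension. Li, Lin and Ragone \cite{LLR} study metastable dynamics in the same norm. This hypothesis does not follow from a constant eigengap. To see why, adjoin to a given system $m$ independent qubits, each depolarizing at rate $\lambda_{k+1}$. The eigenvalues $\lambda_1,\dots,\lambda_{k+1}$ do not change, yet $\|\Phi_{2t}-\Phi_t\|_\diamond\to2$ as $m\to\infty$ for every fixed $t>0$. To our knowledge, no dimension-free structure theorem was known under a spectral hypothesis alone.

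Several of our tools are borrowed. The strategy of Section~\ref{sec:find}, which splits projections and extends matrix blocks one row at a time while reducing the error, is Kitaev's. We give a self-contained version that needs only a seminorm, where his needs an approximately multiplicative linear subspace. The averaging in Section~\ref{sec:repair} follows Christensen \cite{Chr}, Kazhdan \cite{Kaz}, and Burger, Ozawa and Thom \cite{BOT}. The dilation in Section~\ref{sec:unravel} is that of Gowers and Hatami \cite{GH}. Averaging over the modular flow is familiar from universal recovery maps \cite{JRSWW}.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and Section~\ref{sec:contrib} states the results. Section~\ref{sec:construction} describes the construction, which is analyzed in Section~\ref{sec:analysis}. The applications are in Section~\ref{sec:apps}. Section~\ref{sec:lower} shows that the losses in the main theorem are necessary, and Section~\ref{sec:omitted} contains one deferred proof.

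\section{Notation and Background}\label{sec:background}

\paragraph{Matrices.}
We write $M_n$ for the complex $n\times n$ matrices and $B(K)$ for the operators on a finite-dimensional Hilbert space $K$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and $|\xi|=(\xi^*\xi)^{1/2}$. We regard $M_n$ as a Hilbert space with $\ip\xi\zeta=\tr\xi^*\zeta$. For a linear map $A$ on this space, $\|A\|$ is the norm induced by $\|\cdot\|_2$. Left multiplication by $b$ is denoted $\ell_b$. An isometry $V:\C^n\to K$ induces an isometry $\cV(\xi)=V\xi V^*$ from $M_n$ into $B(K)$. We use the Araki--Yamagami inequality \cite{AY}:
\begin{equation}\label{eq:AY}
\big\||\xi|-|\zeta|\big\|_2\le\sqrt2\,\|\xi-\zeta\|_2 .
\end{equation}

\paragraph{Subspaces.}
Let $\Pi_H$ be the orthogonal projection onto $H$, and put $\gap(H,H')=\|\Pi_H-\Pi_{H'}\|$. If the gap is less than $1$, the dimensions agree. If the dimensions agree, the gap equals $\|(1-\Pi_{H'})\Pi_H\|$; see \cite{SS}.

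\begin{definition}
Let $K=K_0\oplus\bigoplus_{\alpha}\C^{n_\alpha}\otimes K_\alpha$, and let $\tau_\alpha$ be a density matrix on $K_\alpha$. We call
\[
H_0=\bigoplus_\alpha M_{n_\alpha}\otimes\tau_\alpha^{1/2}\subseteq B(K)
\]
a \emph{block subspace}. Its elements vanish on $K_0$. Its set of \emph{block states} is $\cM=\{\zeta\zeta^*:\zeta\in H_0,\ \|\zeta\|_2=1\}$. These are the states \eqref{eq:states}.
\end{definition}

\subsection{Quantum Markov Semigroups}\label{sec:qms}

Fix a density matrix $\sigma\succ0$, and let $\Delta\xi=\sigma\xi\sigma^{-1}$. A \emph{channel} is a unital completely positive map $\Phi$ on $M_n$ whose trace dual satisfies $\Phi^\dagger\sigma=\sigma$. For any linear map $\Phi$, put
\[
\widehat\Phi(\xi)=\sigma^{1/4}\,\Phi(\sigma^{-1/4}\xi\sigma^{-1/4})\,\sigma^{1/4}.
\]
If $\Phi$ is a channel, so is $\Phi^\sharp(x)=\sigma^{-1/2}\Phi^\dagger(\sigma^{1/2}x\sigma^{1/2})\sigma^{-1/2}$, and $\widehat{\Phi^\sharp}=\widehat\Phi^{\,*}$. The next lemma is a form of Choi's Schwarz inequality \cite{Choi}.

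\begin{lemma}\label{lem:schwarz}
Let $\Phi$ be a channel. Then $\|\Delta^z\widehat\Phi\Delta^{-z}\|\le1$ for $|\Re z|\le\frac14$. The operator $G=\Delta^{-1/4}\widehat\Phi\Delta^{1/4}$ satisfies, for all $b,\xi\in M_n$,
\[
\|G(b\xi)-\Phi(b)\,G\xi\|_2\le\|b\|\,\big(\|\xi\|_2^2-\|G\xi\|_2^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $G(x\sigma^{1/2})=\Phi(x)\sigma^{1/2}$. Write $\Phi(x)=W^*(x\otimes1)W$ with $W$ an isometry. For $\xi=x\sigma^{1/2}$, put $\delta=(1-WW^*)(x\otimes1)W\sigma^{1/2}$. Stationarity of $\sigma$ gives $\|\delta\|_2^2=\|\xi\|_2^2-\|G\xi\|_2^2$. Moreover $G(b\xi)-\Phi(b)G\xi=W^*(b\otimes1)\delta$. This proves the inequality and shows that $\|G\|\le1$.

Taking adjoints of matrices, the map $\Delta^{1/4}\widehat\Phi\Delta^{-1/4}:\sigma^{1/2}x\mapsto\sigma^{1/2}\Phi(x)$ is also a contraction. Since $\Delta^{is}$ is unitary, the three lines theorem completes the proof.
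\end{proof}

Now let $\Phi_t=e^{t\cL}$ be a semigroup of channels. Its \emph{Laplacian} and \emph{Dirichlet form} are
\[
L=-\tfrac12\big(\widehat\cL+\widehat\cL^{\,*}\big),\qquad \cE(\xi)=\ip\xi{L\xi}.
\]
By the Lie--Trotter formula, each $e^{-tL}$ equals $\widehat\Phi$ for some channel $\Phi$. Hence $e^{-tL}$ is completely positive, $L\succeq0$, and $L$ commutes with $\xi\mapsto\xi^*$. The eigenvalues of $L$ are $0=\lambda_1\le\dots\le\lambda_{n^2}$.

The semigroup has \emph{(KMS) detailed balance} if $\widehat\cL$ is self-adjoint. In that case the $\lambda_j$ are the eigenvalues of $-\cL$. It has \emph{GNS detailed balance} if, in addition, $\widehat\cL$ commutes with $\Delta$.

We need two facts about $\cE$. The first is standard \cite{Cip}.

\begin{lemma}\label{lem:modulus}
For every $\xi\in M_n$, we have $\cE(|\xi|)+\cE(|\xi^*|)\le2\cE(\xi)$.
\end{lemma}
\begin{proof}
Let $X=\left(\begin{smallmatrix}0&\xi\\ \xi^*&0\end{smallmatrix}\right)=X_+-X_-$, and apply $T=e^{-tL}$ entrywise. Then $\ip{|X|}{T|X|}-\ip X{TX}=4\ip{X_+}{TX_-}\ge0$, with equality at $t=0$. Differentiate there, and use $|X|=\diag(|\xi^*|,|\xi|)$.
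\end{proof}

The second involves the relative entropy $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. It is an inequality of the type studied in \cite{OZ,KT}, and we claim no novelty for it. A proof is in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:entropy}
For every state $\rho$, the trajectory $\rho_s=\Phi_s^\dagger\rho$ satisfies $\int_0^\infty\cE(\sqrt{\rho_s})\,ds\le D(\rho\|\sigma)$.
\end{lemma}

\section{Our Contributions}\label{sec:contrib}

Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

\begin{theorem}\label{thm:main}
Let $(\Phi_t)$ be a semigroup of channels on $M_n$, let $1\le k<n^2$, and let $0<\theta\le1$. Suppose that $\lambda_{k+1}>0$ and $\lambda_k\le\gamma\lambda_{k+1}$, where $0<\gamma\le c\theta$. Let $H$ be the span of the first $k$ eigenvectors of $L$.

Then there are an integer $N\le(1+\theta)n$, an isometry $V:\C^n\to\C^N$, and a block subspace $H_0\subseteq M_N$ with $\sum_\alpha n_\alpha^2=k$, such that
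\[
\gap(VHV^*,H_0)\le C\sqrt{\gamma/\theta}.
\]
\end{theorem}

\begin{remark}[Rare Phases]
The bound holds for every unit vector of $H_0$. A block is therefore recovered with the same relative accuracy however small its weight under $\sigma$ may be.
\end{remark}

\begin{remark}[Scope]
Under detailed balance, the hypothesis concerns only the spectrum of $\cL$. Without it, the gap must be a gap of the Hermitian part $L$. We make no claim about eigenvalue gaps of non-normal generators, and none about running time.
\end{remark}

The first application turns Theorem~\ref{thm:main} into a description of states. Write $\dist_1(\rho,\cM)=\min_{\omega\in\cM}\|V\rho V^*-\omega\|_1$.

\begin{theorem}\label{thm:states}
In Theorem~\ref{thm:main} take $\theta=1$, and let $\cM$ be the set of block states of $H_0$.
\begin{enumerate}
\item[(a)] Every state $\rho$ satisfies $\dist_1(\rho,\cM)^2\le C\big(\gamma+\cE(\sqrt\rho)/\lambda_{k+1}\big)$.
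\item[(b)] For every $\omega\in\cM$ there is a state $\rho$ with $\|V\rho V^*-\omega\|_1\le C\sqrt\gamma$ and $\cE(\sqrt\rho)\le2\lambda_k$. Under GNS detailed balance, this state also satisfies $\|\Phi_t^\dagger\rho-\rho\|_1\le4\sqrt{t\lambda_k}$ for all $t\ge0$.
\item[(c)] For every initial state $\rho$ and every $t>0$,
\[
\frac1t\int_0^t\dist_1(\Phi_s^\dagger\rho,\cM)^2\,ds\le C\Big(\gamma+\frac{D(\rho\|\sigma)}{t\,\lambda_{k+1}}\Big).
\]
\end{enumerate}
\end{theorem}

The second application concerns a single channel, with no symmetry assumed.

\begin{corollary}\label{cor:idem}
Let $\Phi$ be a channel on $M_n$ with $\|\widehat\Phi^2-\widehat\Phi\|\le\varepsilon$, where $\varepsilon>0$. Then there are an isometry $V:\C^n\to\C^N$ with $N\le2n$ and a block subspace $H_0$ such that $\|\cV\widehat\Phi\cV^*-\Pi_{H_0}\|\le C\sqrt\varepsilon$.
\end{corollary}

Finally, neither the square root nor the extra dimensions can be removed.

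\begin{theorem}\label{thm:lower}
There are semigroups with GNS detailed balance that have the following properties.
\begin{enumerate}
\item[(a)] For each $0<\gamma<1$, one has $\lambda_k/\lambda_{k+1}=\gamma$ and $\gap(VHV^*,H_0)\ge\sqrt\gamma/3$ for all $N$, $V$ and $H_0$.
\item[(b)] For each large $n$, one on $M_n$ has $\lambda_k/\lambda_{k+1}=1/n$ and $\gap(H,H_0)\ge1/3$ for every block subspace $H_0\subseteq M_n$.
\end{enumerate}
\end{theorem}

\section{Our Construction}\label{sec:construction}

\subsection{Intuition}

\paragraph{Finding a Block.}
A block subspace is a module over the algebra $\bigoplus_\alpha M_{n_\alpha}\otimes1$, which acts by left multiplication. We therefore look for operators on $H$ that are nearly left multiplications. A seminorm, the \emph{defect}, measures how far an operator is from being one. We grow an algebra of small defect by splitting a projection or by extending a matrix block.

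\paragraph{Boosting.}
Each such move multiplies the defect by a constant, and the number of moves grows with $k$. This is the accumulation of error that boosting prevents in \cite{Sinop}. Here the dynamics does the boosting. Running the channel on a multiplier halves its defect, down to a floor of order $\sqrt\gamma$, and hardly changes its action on $H$.

There is one obstacle. The gap is a statement about the symmetric embedding $x\mapsto\sigma^{1/4}x\sigma^{1/4}$, whereas Lemma~\ref{lem:schwarz} controls products in the embedding $x\mapsto x\sigma^{1/2}$. A Gaussian average over the flow $\Delta^{is}$ carries the gap from one to the other, with no dependence on $\sigma$.

\paragraph{Unraveling.}
The algebra we find acts on $H$, and the multipliers that represent it on $\C^n$ overlap slightly. For partitions, overlaps are removed by a matching. Theorem~\ref{thm:lower}(b) shows that $\C^n$ may have no room for this. We separate the blocks in a larger space and then discard most of that space.

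\subsection{Overview}

The construction uses five procedures.
\begin{enumerate}
\item \textsc{Boost} replaces an operator of small defect by a nearby one of defect $O(\sqrt\gamma)$.
\item \textsc{Repair} does the same for a whole algebra, by conjugating it with a unitary.
\item \textsc{FindAlgebra} enlarges and repairs the algebra until no move is possible.
\item \textsc{Unravel} represents the algebra exactly on a larger space and reads off a block subspace.
\item \textsc{Trim} cuts the dimension down to $(1+\theta)n$.
\end{enumerate}
The invariant is that the whole unit ball of the current algebra has defect $O(\sqrt\gamma)$, with a constant that does not depend on the number of moves made so far.

\section{Analysis of the Construction}\label{sec:analysis}

We assume the hypotheses of Theorem~\ref{thm:main} and put $\eta=\sqrt\gamma$. Since $\eta$ is below an absolute constant, we may use $C\eta^a\le\eta^b$ for fixed exponents $a>b$. Constants are not optimized.

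\subsection{Preliminaries}

Let $\Pi=\Pi_H$, and let $\iota:H\to M_n$ be the inclusion. The space $H$ is closed under adjoints. By Lemma~\ref{lem:modulus},
\begin{equation}\label{eq:abs}
\dist(|\xi|,H)\le\sqrt2\,\eta\,\|\xi\|_2\qquad(\xi\in H).
\end{equation}
For $b\in M_n$, let $\Theta(b)=\iota^*\ell_b\iota\in B(H)$ be the compression of $\ell_b$ to $H$.

\begin{definition}
The \emph{defect} of $S\in B(H)$ is
\[
d(S)=\min_{a\in M_n}\ \max\big\{\|\ell_a\iota-\iota S\|,\ \|\ell_{a^*}\iota-\iota S^*\|\big\}.
\]
The maximum is called the \emph{error} of the \emph{witness} $a$. For a $*$-subalgebra $\cA\subseteq B(H)$, put $d(\cA)=\max\{d(x):x\in\cA,\ \|x\|\le1\}$.
\end{definition}

The defect is a seminorm, with $d(1)=0$ and $d(S^*)=d(S)\le\|S\|$. Below, every cutoff $f$ is a fixed real function in $C_c^\infty(\mathbb R)$.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item[(a)] If $S=S^*$, then $d(f(S))\le C_f\,d(S)$, where $C_f$ depends only on $f$.
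\item[(b)] Every $S$ has a witness of norm at most $4\|S\|$ and error at most $Cd(S)$.
\item[(c)] $d(SS')\le C\big(\|S\|\,d(S')+d(S)\,\|S'\|\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ is self-adjoint, we may replace an optimal witness $a$ by $(a+a^*)/2$. Duhamel's formula then gives $\|\ell_{e^{ita}}\iota-\iota e^{itS}\|\le|t|\,d(S)$. By Fourier inversion, $f(a)$ is a witness for $f(S)$ with error at most $C_fd(S)$. This is (a).

For (b), scale so that $\|S\|=1$. Apply the same argument to the real and imaginary parts of $S$, with $f(t)=t$ on $[-1,1]$ and $|f|\le2$.

For (c), take witnesses from (b) and use
\[
\ell_{aa'}\iota-\iota SS'=\ell_a(\ell_{a'}\iota-\iota S')+(\ell_a\iota-\iota S)S',
\]
together with the same identity for the adjoints.
\end{proof}

\subsection{Correctness of \textsc{Boost}}

We first move the spectral gap to the embedding in which products can be controlled.

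\begin{lemma}\label{lem:transfer}
There is a channel $\Psi$ such that $G=\Delta^{-1/4}\widehat\Psi\Delta^{1/4}$ satisfies
\[
\Re\ip\xi{G\xi}\ge1-C\eta^2\quad\text{for all unit }\xi\in H,
\qquad\text{and}\qquad \|G(1-\Pi)\|\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the channel with $\widehat\Phi=T:=e^{-L/\lambda_{k+1}}$. Then $0\preceq T\preceq1$ and $\|T(1-\Pi)\|\le1/e$. Put $T_z=\Delta^zT\Delta^{-z}$. This is an entire function of $z$, bounded on vertical strips.

Fix a unit vector $\xi\in H$. By Lemma~\ref{lem:schwarz}, the harmonic function
\[
h(z)=1-\Re\ip\xi{T_z\xi}
\]
is nonnegative on the strip $|\Re z|\le\frac14$. Also $h(0)\le1-e^{-\gamma}\le\eta^2$. Harnack's inequality gives $h(is)\le C\eta^2$ for $|s|\le1$. On the other hand,
\[
h(is)=\ip{\Delta^{-is}\xi}{(1-T)\Delta^{-is}\xi}\ge(1-1/e)\,\|(1-\Pi)\Delta^{-is}\xi\|_2^2 .
\]
Applying this to $\pm s$ gives $\|[\Pi,\Delta^{is}]\|\le C\eta$ for $|s|\le1$. This commutator norm is subadditive in $s$. Hence, for all real $s$,
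\begin{equation}\label{eq:Tis}
\|T_{is}(1-\Pi)\|\le1/e+\|[\Pi,\Delta^{-is}]\|\le1/e+C\eta(1+|s|).
\end{equation}

Let $g(s)=(2\pi)^{-1/2}e^{-s^2/2}$, and define the channel
\[
\Psi(x)=\int_{\mathbb R}g(s)\,\sigma^{is}\Phi(\sigma^{-is}x\sigma^{is})\sigma^{-is}\,ds .
\]
Then $G=\int g(s)\,T_{-1/4+is}\,ds$. The Poisson formula for the strip reads
\[
h(0)=\int_{\mathbb R}\frac{h(\frac14+is)+h(-\frac14+is)}{\cosh 2\pi s}\,ds .
\]
Since $g(s)\le C/\cosh2\pi s$, we obtain
\[
1-\Re\ip\xi{G\xi}=\int g(s)\,h(-\tfrac14+is)\,ds\le C\,h(0)\le C\eta^2 .
\]
For the second claim, shift the contour to get $G=\int g(s-\frac i4)\,T_{is}\,ds$. We have $|g(s-\frac i4)|=e^{1/32}g(s)$. So \eqref{eq:Tis} gives $\|G(1-\Pi)\|\le e^{-31/32}+C\eta\le\frac12$.
\end{proof}

\begin{lemma}[Boosting]\label{lem:boost}
\begin{enumerate}
\item[(a)] For every $b\in M_n$ with $\|b\|\le1$, there is $S'\in B(H)$ with $\|S'\|\le1$, $d(S')\le C\eta$ and $\|\Theta(b)-S'\|\le C\sqrt\eta$.
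\item[(b)] For every $S\in B(H)$ with $\|S\|\le1$, there is $S'\in B(H)$ with $d(S')\le C\eta$ and $\|S-S'\|\le C(d(S)+\sqrt\eta)$. If $S$ is self-adjoint, $S'$ can be chosen self-adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Psi$ and $G$ from Lemma~\ref{lem:transfer}. Since $G$ is a contraction, every unit $\xi\in H$ satisfies
\[
\|G\xi-\xi\|_2\le C\eta,\qquad\|G^*\xi-\xi\|_2\le C\eta,\qquad1-\|G\xi\|_2^2\le C\eta^2 .
\]
By Lemma~\ref{lem:schwarz}, it follows that $\|G\ell_b\Pi-\ell_{\Psi(b)}\Pi\|\le C\eta$ whenever $\|b\|\le1$.

Write $\partial(b)=\|(1-\Pi)\ell_b\Pi\|$. Multiply the last estimate on the left by $1-\Pi$, and then by $\Pi$. Using $\|G\Pi-\Pi\|\le C\eta$, $\|\Pi G-\Pi\|\le C\eta$ and $\|G(1-\Pi)\|\le\frac12$, we get
\[
\partial(\Psi(b))\le\tfrac12\partial(b)+C\eta,\qquad\|\Theta(\Psi(b))-\Theta(b)\|\le C\eta .
\]
Let $m=\lceil\log_2(1/\eta)\rceil$ and $a=\Psi^m(b)$. Then $\|a\|\le1$, both $\partial(a)$ and $\partial(a^*)$ are at most $C\eta$, and
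\[
\|\Theta(a)-\Theta(b)\|\le Cm\eta\le C\sqrt\eta .
\]
So $S'=\Theta(a)$, with witness $a$, proves (a).

For (b), let $b$ be the witness from Lemma~\ref{lem:defect}(b). Then $\|S-\Theta(b)\|\le Cd(S)$. Apply (a) to $b/4$ and multiply by $4$. If $S=S^*$, replace $S'$ by its real part.
\end{proof}

\subsection{Correctness of \textsc{Repair}}\label{sec:repair}

Boosting each element of an algebra separately destroys the algebraic relations. Averaging restores them.

\begin{lemma}\label{lem:repair}
Let $\cA\subseteq B(H)$ be a unital $*$-subalgebra with $d(\cA)\le\sqrt\eta$. Then $d(w\cA w^*)\le C\eta$ for some unitary $w\in B(H)$.
\end{lemma}
\begin{proof}
For each unitary $u\in\cA$, Lemma~\ref{lem:boost}(b) gives $\phi(u)=u+R(u)$ with $\|R(u)\|\le C\sqrt\eta$ and $d(\phi(u))\le C\eta$. We can take $\phi$ constant on the parts of a fine finite Borel partition of the unitary group, so that it is measurable. Average over a Haar-random unitary $v\in\cA$:
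\[
\psi(u)=\E_v\,\phi(uv)\phi(v)^*,\qquad Z=\E_v\,R(v)v^* .
\]
Lemma~\ref{lem:defect}(c) gives $d(\psi(u))\le C\eta$. Invariance of Haar measure gives
\[
\psi(u)=u+Zu+uZ^*+O(\eta),
\]
where $O(\eta)$ denotes an operator of norm at most $C\eta$.

Write $Z=A+B$ with $A^*=A$ and $B^*=-B$. Both have norm at most $C\sqrt\eta$. Taking $u=1$ shows that $d(A)\le C\eta$. Therefore
\[
d(Au+uA)\le C\big(\|A\|\,d(u)+d(A)\big)\le C\eta .
\]
With $w=e^B$ we have
\[
wuw^*=u+Bu-uB+O(\eta)=\psi(u)-(Au+uA)+O(\eta).
\]
So $d(wuw^*)\le C\eta$ for every unitary $u\in\cA$. The unit ball of $\cA$ is the convex hull of its unitaries.
\end{proof}

\subsection{Correctness of \textsc{FindAlgebra}}\label{sec:find}

The \emph{size} of an algebra isomorphic to $\bigoplus_\alpha M_{m_\alpha}$ is the pair $(\sum m_\alpha,\sum m_\alpha^2)$. We order sizes lexicographically. Among the unital $*$-subalgebras of $B(H)$ with defect at most $\sqrt\eta$, choose one, $\cA$, of largest size. The scalars are a candidate, so $\cA$ exists. Conjugation preserves size, so by Lemma~\ref{lem:repair} we may assume
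\begin{equation}\label{eq:dA}
d(\cA)\le C\eta .
\end{equation}
We first show that the minimal projections of $\cA$ cannot be split.

\begin{lemma}\label{lem:split}
Let $p$ be a minimal projection of $\cA$. Let $Y=pYp$ be self-adjoint, with $\|Y\|\le1$ and $d(Y)\le\eta^{3/4}$. Then the spectrum of $Y$ on $pH$ has diameter less than $\frac12$.
\end{lemma}
\begin{proof}
All eigenvalues in this proof are taken on $pH$. Call a self-adjoint contraction $X=pXp$ \emph{admissible} if $d(X)\le\eta^{2/3}$ and $X$ has both an eigenvalue $\le-\frac34$ and an eigenvalue $\ge\frac34$. Suppose the lemma fails. Then the combination of $Y$ and $p$ whose extreme eigenvalues are $\pm1$ has bounded coefficients, so it is admissible. Choose an admissible $X$ with as many eigenvalues $\ge\frac34$ as possible.

Boost $X$ and compress the result by $p$. This gives a self-adjoint $X'=pX'p$ with $d(X')\le C\eta$ and $\|X'-X\|\le\frac14$. Take a cutoff with $|f|\le1$, $f=-1$ on $[-2,-\frac12]$, and $f=1$ on $[-\frac14,2]$. Then $pf(X')p$ has defect at most $C\eta$. By Weyl's inequality it has the eigenvalue $-1$, and it has the eigenvalue $1$ at least as many times as $X$ has nonnegative eigenvalues. In particular it is admissible. By the choice of $X$, no eigenvalue of $X$ lies in $[0,\frac34)$.

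Let $r$ be the spectral projection of $X$ for $[\frac34,1]$. It equals $f_1(X)$ for a fixed cutoff $f_1$, so $d(r)\le C\eta^{2/3}$. Also $r\le p$ and $r\ne0,p$. The unital algebra
\[
(1-p)\cA(1-p)\oplus\C r\oplus\C(p-r)
\]
has defect at most $C\eta^{2/3}\le\sqrt\eta$. Its value of $\sum m_\alpha$ exceeds that of $\cA$ by one, a contradiction.
\end{proof}

Next we show that $\cA$ accounts for all left multiplications.

\begin{lemma}\label{lem:full}
For every $b\in M_n$ with $\|b\|\le1$, there is $y\in\cA$ with $\|y\|\le1$ and $\|\Theta(b)-y\|\le C\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $E:B(H)\to\cA$ be the trace-preserving conditional expectation. It is a contraction and an $\cA$-bimodule map. Call $S$ a \emph{leftover} if $\|S\|=1$, $E(S)=0$ and $d(S)\le\sqrt\eta$.

It suffices to show that there are no leftovers. Indeed, take $S'$ from Lemma~\ref{lem:boost}(a) and put $y=E(S')$. Then $d(S'-y)\le C\eta$ by \eqref{eq:dA}. Since $S'-y$ cannot be normalized to a leftover, $\|S'-y\|\le C\sqrt\eta$.

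Suppose that a leftover exists. Choose projections $p,q\in\cA$, with $\rank p+\rank q$ as small as possible, such that some leftover satisfies $S=pSq$. Boost $S$ to $S'$. The operator $p(S'-E(S'))q$ is within $C\sqrt\eta$ of $S$ and has defect at most $C\eta$. After normalizing it, we may assume that $d(S)\le C\eta$.

If $p=p_1+p_2$ with nonzero projections $p_j\in\cA$, then some $p_jS$ has norm at least $\frac12$. Its normalization is a leftover, against the choice of $p$ and $q$. So $p$ is minimal in $\cA$, and likewise so is $q$. There are two cases.

\emph{Case 1: $p$ and $q$ lie in the same block of $\cA$.} Take $v\in\cA$ with $v^*v=p$ and $vv^*=q$. Then $Sv=p(Sv)p$ has norm $1$ and defect at most $C\eta$. Its trace is $0$, because $E(Sv)=0$. Its real part or its imaginary part has norm at least $\frac12$ and trace $0$. This contradicts Lemma~\ref{lem:split}.

\emph{Case 2: $p$ and $q$ lie in different blocks, $M_m$ and $M_{m'}$.} Replacing $S$ by $S^*$ if necessary, assume $m\ge m'$. Lemma~\ref{lem:split} gives $S^*S\succeq q/2$ and $SS^*\succeq p/2$. Take a cutoff with $f(t)=t^{-1/2}$ on $[\frac12,1]$, and put $v=Sf(S^*S)$. Then $v^*v=q$, $vv^*=p$ and $d(v)\le C\eta$. The operators
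\[
x+x_1v+v^*x_2+\beta q,\qquad x\in(1-q)\cA(1-q),\quad x_1\in\cA p,\quad x_2\in p\cA,\quad\beta\in\C,
\]
form a unital $*$-algebra. It is obtained from $\cA$ by replacing $M_m\oplus M_{m'}$ with $M_{m+1}\oplus M_{m'-1}$. If such an operator is a contraction, then so are $x,x_1,x_2$ and $\beta$, as we see by compressing with $q$ and $1-q$. So the new algebra has defect at most $C\eta\le\sqrt\eta$. It has the same $\sum m_\alpha$ as $\cA$ and a larger $\sum m_\alpha^2$, a contradiction.
\end{proof}

\subsection{Correctness of \textsc{Unravel}}\label{sec:unravel}

\begin{proposition}\label{prop:unravel}
There are a finite-dimensional Hilbert space $K$, an isometry $V:\C^n\to K$, and a block subspace $H_0\subseteq B(K)$ with $\gap(\cV H,H_0)\le C\eta$.
\end{proposition}
\begin{proof}
\emph{Step 1: an exact representation.} Let $\Gamma$ be a finite group of unitaries that spans $\cA$. For example, take the product of the signed permutation groups of the blocks.

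For $u\in\Gamma$, take the witness $a$ from Lemma~\ref{lem:defect}(b). For unit $\xi\in H$,
\[
\|(|a|-1)\xi\|_2\le\|(a^*a-1)\xi\|_2\le C\eta .
\]
Write $a=w_u|a|$ with $w_u$ unitary. Then $\|w_u\xi-u(\xi)\|_2\le C\eta$.

Let $K$ be the space of functions $F:\Gamma\to\C^n$, with $\|F\|^2=\E_v\|F(v)\|^2$. Define an isometry $V$ and a unitary representation $\pi$ of $\Gamma$ by
\[
(Vx)(v)=w_vx,\qquad(\pi(u)F)(v)=F(vu).
\]
Both $w_{vu}\xi$ and $w_v\,u(\xi)$ are within $C\eta$ of $(vu)(\xi)$. Hence
\begin{equation}\label{eq:intertwine}
\|\pi(u)\,\cV\xi-\cV(u(\xi))\|_2\le C\eta\qquad(u\in\Gamma,\ \xi\in H,\ \|\xi\|_2=1).
\end{equation}

\emph{Step 2: an exact bimodule.} Since $\cV H$ is closed under adjoints, \eqref{eq:intertwine} shows that $\Pi_{\cV H}$ commutes up to $C\eta$ with every unitary map $\zeta\mapsto\pi(u)\zeta\pi(u')^*$. Average its conjugates over $\Gamma\times\Gamma$, and let $\Pi_1$ be the spectral projection of the average for $[\frac12,1]$. Its range $H_1$ satisfies
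\[
\gap(\cV H,H_1)\le C\eta .
\]
It is closed under adjoints, and it is a bimodule over the algebra
\[
\cB=\operatorname{span}\pi(\Gamma)=\bigoplus_\alpha M_{n_\alpha}\otimes1_{K_\alpha}.
\]
In particular, $\Pi_1$ commutes with left and right multiplication by $\cB$. We record two properties of $H_1$.
\begin{enumerate}
\item[(i)] $\dist(|\zeta|,H_1)\le C\eta$ for every unit $\zeta\in H_1$.
\item[(ii)] For every contraction $b\in B(K)$ there is $x\in\cB$ such that $\|\Pi_1(b\zeta)-x\zeta\|_2\le C\sqrt\eta\,\|\zeta\|_2$ for all $\zeta\in H_1$.
\end{enumerate}
Property (i) follows from \eqref{eq:AY} and \eqref{eq:abs}.

To prove (ii), consider the map $\cV_1=\E_u\,\ell_{\pi(u)}\Pi_1\cV u^{-1}$ from $H$ to $H_1$. By \eqref{eq:intertwine} it is within $C\eta$ of $\cV|_H$, so it is a bijection. It satisfies $\cV_1u=\ell_{\pi(u)}\cV_1$ exactly. Apply Lemma~\ref{lem:full} to $V^*bV$ to get $y=\sum_u\beta_uu$, and put $x=\sum_u\beta_u\pi(u)$. For unit $\xi\in H$ we have $\Pi_{\cV H}(b\,\cV\xi)=\cV\big(\Theta(V^*bV)\xi\big)$. So $\Pi_1(b\,\cV_1\xi)$ is within $C\sqrt\eta$ of $\cV_1(y(\xi))=x\,\cV_1\xi$, as required.

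\emph{Step 3: the shape of the bimodule.} Being a bimodule, $H_1$ has the form
\[
H_1=\bigoplus_{\alpha,\beta}M_{n_\alpha\times n_\beta}\otimes Y_{\alpha\beta},
\]
where $Y_{\alpha\beta}$ is a space of operators from $K_\beta$ to $K_\alpha$. Let $p_\alpha=e_{11}\otimes1_{K_\alpha}$, so that $p_\alpha H_1p_\beta=e_{11}\otimes Y_{\alpha\beta}$.

Take a unit vector $\zeta\in p_\alpha H_1p_\beta$, with polar decomposition $\zeta=b|\zeta|$. By (i), the vector $\zeta'=\Pi_1|\zeta|$ is within $C\eta$ of $|\zeta|$. It lies in $p_\beta H_1p_\beta$. Apply (ii) to $b$ and $\zeta'$, and multiply on the left by $p_\alpha$. This gives
\[
\|\zeta-(p_\alpha xp_\beta)\,\zeta'\|_2\le C\sqrt\eta .
\]
If $\alpha\ne\beta$, then $p_\alpha xp_\beta=0$, which is impossible. Hence $Y_{\alpha\beta}=0$ for $\alpha\neq\beta$.

If $\alpha=\beta$, then $p_\alpha xp_\alpha$ is a scalar multiple of $p_\alpha$, and the scalar has modulus at most $2$. So $\zeta$ is within $C\sqrt\eta<1$ of a multiple of $|\zeta|$, and therefore $\tr(\zeta|\zeta|)\ne0$. On the unit sphere of the self-adjoint part of $p_\alpha H_1p_\alpha$, the function $\tr(\zeta|\zeta|)$ is thus real, continuous, odd and nowhere zero. Such a function does not exist on a connected sphere. Hence $\dim Y_{\alpha\alpha}\le1$.

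Put the blocks with $Y_{\alpha\alpha}=0$ into $K_0$. For each remaining block, write $Y_{\alpha\alpha}=\C y_\alpha$ with $y_\alpha$ self-adjoint and $\|y_\alpha\|_2=1$, and put $\tau_\alpha=y_\alpha^2$. By (i), $\tau_\alpha^{1/2}=|y_\alpha|$ is within $C\eta$ of $\C y_\alpha$. Different blocks are orthogonal, so $H_0=\bigoplus_\alpha M_{n_\alpha}\otimes\tau_\alpha^{1/2}$ satisfies $\gap(H_0,H_1)\le C\eta$.
\end{proof}

\subsection{Correctness of \textsc{Trim}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$, $V$ and $H_0$ from Proposition~\ref{prop:unravel}. Let $u$ be a Haar-random unitary of the algebra $\C1_{K_0}\oplus\bigoplus_\alpha M_{n_\alpha}\otimes1$, and put
\[
Q=\E_u\,uVV^*u^* .
\]
Then $0\preceq Q\preceq1$, $\tr Q=n$, and $Q$ commutes with this algebra. If $\zeta\in H_0$ is a unit vector, then $u^*\zeta\in H_0$ is within $C\eta$ of $\cV H$. So $\|(1-VV^*)u^*\zeta\|_2\le C\eta$, and averaging gives $\ip\zeta{(1-Q)\zeta}\le C\eta^2$.

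Let $P$ be the spectral projection of $Q$ for $[\frac1{1+\theta},1]$. Then $\rank P\le(1+\theta)n$ and $1-P\preceq\frac2\theta(1-Q)$. With $\delta=\eta/\sqrt\theta$, this gives
\begin{equation}\label{eq:trim}
\|(1-P)\zeta\|_2\le C\delta\qquad(\zeta\in H_0,\ \|\zeta\|_2=1).
\end{equation}
Note that $\delta$ is small, because $\gamma\le c\theta$. On each block, $P$ acts as $1\otimes P_\alpha$. So $H_0'=PH_0P$ is a block subspace, with $\tau_\alpha^{1/2}$ replaced by the normalization of $P_\alpha\tau_\alpha^{1/2}P_\alpha$. By \eqref{eq:trim}, $\gap(H_0,H_0')\le C\delta$.

Let $K'$ be the space $PK$, enlarged if necessary by new orthogonal directions, so that its dimension is $N=\max(n,\rank P)$. Write $PV=V'|PV|$ with $V':\C^n\to K'$ an isometry. For unit $\xi\in H$,
\[
\|(1-|PV|)\xi\|_2^2\le\ip\xi{(1-V^*PV)\xi}=\|(1-P)V\xi\|_2^2\le C\delta^2,
\]
where the last step uses \eqref{eq:trim} and $\gap(\cV H,H_0)\le C\eta$. Hence $\|V'\xi-V\xi\|_2\le C\delta$. Applying this to $\xi$ and to $\xi^*$ gives $\|V'\xi V'^*-V\xi V^*\|_2\le C\delta$.

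Altogether, $\gap(V'HV'^*,H_0')\le C\delta$. This is less than $1$, so $\sum_\alpha n_\alpha^2=\dim H_0'=k$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Metastable States}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
For unit vectors $\zeta,\zeta'$ we have $\|\zeta\zeta^*-\zeta'\zeta'^*\|_1\le2\|\zeta-\zeta'\|_2$.

(a) We have $\dist(\sqrt\rho,H)^2\le\cE(\sqrt\rho)/\lambda_{k+1}$. By Theorem~\ref{thm:main}, $\cV\sqrt\rho$ is within $C\big(\gamma+\cE(\sqrt\rho)/\lambda_{k+1}\big)^{1/2}$ of a unit vector $\zeta\in H_0$. Now compare $V\rho V^*$ with $\zeta\zeta^*\in\cM$.

(b) Write $\omega=\zeta\zeta^*$ with $\zeta\in H_0$. Choose a unit $\xi\in H$ with $\|\cV\xi-\zeta\|_2\le C\sqrt\gamma$, and put $\rho=\xi\xi^*$. Then $\sqrt\rho=|\xi^*|$, so $\cE(\sqrt\rho)\le2\lambda_k$ by Lemma~\ref{lem:modulus}.

Under GNS detailed balance, the operator $G$ that Lemma~\ref{lem:schwarz} attaches to $\Phi_t$ is $e^{-tL}$. It is self-adjoint, with $\|G\xi-\xi\|_2\le\sqrt{t\lambda_k}$ and $1-\|G\xi\|_2^2\le2t\lambda_k$. For $\|b\|\le1$, consecutive terms of the list
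\[
\ip\xi{\Phi_t(b)\xi},\qquad\ip\xi{\Phi_t(b)G\xi},\qquad\ip\xi{G(b\xi)},\qquad\ip\xi{b\xi}
\]
therefore differ by at most $\sqrt{t\lambda_k}$, $\sqrt{2t\lambda_k}$ and $\sqrt{t\lambda_k}$. The first term is $\tr(b\,\Phi_t^\dagger\rho)$ and the last is $\tr(b\rho)$.

(c) Integrate (a) along the trajectory and use Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Channel Approximations}

\begin{proof}[Proof of Corollary~\ref{cor:idem}]
We may assume that $\varepsilon$ is small. Put $T=\widehat\Phi$. The operator
\[
R=\tfrac12\Big(1+(2T-1)\big(1+4(T^2-T)\big)^{-1/2}\Big),
\]
defined by the binomial series, is an idempotent with $\|R-T\|\le C\varepsilon$. Since $\|T\|\le1$, we have
\[
\|R-\Pi_{\ran R}\|^2=\|R\|^2-1\le C\varepsilon .
\]
Let $k=\rank R$. It is positive because $T\sigma^{1/2}=\sigma^{1/2}$. If $k=n^2$, take $H_0=M_n$.

Otherwise, consider the semigroup generated by $\cL=\Phi-\mathrm{id}$. On unit vectors, its Dirichlet form is at most $C\varepsilon$ on $\ran R$ and at least $1-C\varepsilon$ on $\ker R$. By the Courant--Fischer principle, $\lambda_k\le C\varepsilon$ and $\lambda_{k+1}\ge\frac12$. It also follows that $\gap(\ran R,H)\le C\sqrt\varepsilon$. Hence $\|T-\Pi_H\|\le C\sqrt\varepsilon$, and Theorem~\ref{thm:main} with $\theta=1$ finishes the proof.
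\end{proof}

\section{The Losses Are Necessary}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Take the chain on $\{0,1,2\}$ with rates $r_{10}=r_{20}=\gamma$ and $r_{01}=r_{02}=(1-\gamma)/2$, and no other transitions. Add dephasing:
\[
\cL(x)=\sum_{i\ne j}r_{ij}\Big(e_{ij}xe_{ji}-\tfrac12(e_{ii}x+xe_{ii})\Big)+2\big(\diag(x)-x\big).
\]
This has GNS detailed balance with respect to $\sigma=\diag(\gamma,\frac{1-\gamma}2,\frac{1-\gamma}2)$. The decay rates are $0,\gamma,1$ on diagonal matrices, and at least $2$ off the diagonal.

For $k=2$, the space $H$ has the orthonormal basis $\sigma^{1/2}$ and $\xi=(e_{11}-e_{22})/\sqrt2$. The matrix $|\xi|$ is orthogonal to $\xi$, and its inner product with $\sigma^{1/2}$ is $\sqrt{1-\gamma}$. So $\dist(|\xi|,H)=\sqrt\gamma$. A block subspace is closed under $\zeta\mapsto|\zeta|$. By \eqref{eq:AY}, this forces $\sqrt\gamma\le(1+\sqrt2)\gap(\cV H,H_0)$.

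(b) Let $W:\C^n\to\C^{n+1}$ be an isometry onto the orthogonal complement of the all-ones vector. Put
\[
\Phi(x)=\tfrac{n+1}n\,W^*\diag(WxW^*)\,W,\qquad\cL=\Phi-\mathrm{id},\qquad\sigma=\tfrac1n1 .
\]
The map $\Phi$ is unital, completely positive and self-adjoint. Its nonzero eigenvalues are those of the matrix $\frac1{n(n+1)}\big((n^2-1)I+J\big)$ of order $n+1$, where $J$ is the all-ones matrix. They are $1$, and $1-\frac1n$ with multiplicity $n$. So for $k=n+1$ we have $\lambda_k=\frac1n$, $\lambda_{k+1}=1$, and $H=\{W^*XW:X\text{ diagonal}\}$.

For diagonal $X$ we have $\|WW^*XWW^*-X\|_2\le2\|X\|_2/\sqrt{n+1}$, and $X$ is normal. Hence every $\xi\in H$ with $\|\xi\|_2\le1$ satisfies
\[
\|\xi\xi^*-\xi^*\xi\|_1\le C/\sqrt n .
\]
Suppose that $H_0\subseteq M_n$ and $\delta=\gap(H,H_0)<1$. Then $\sum n_\alpha^2=n+1$ while $\sum n_\alpha\le n$, so some $n_\alpha\ge2$. The unit vector $\zeta=e_{12}\otimes\tau_\alpha^{1/2}$ has $\|\zeta\zeta^*-\zeta^*\zeta\|_1=2$. Comparing it with $\xi=\Pi_H\zeta$ gives $2\le4\delta+C/\sqrt n$. So $\delta\ge\frac13$ for large $n$.
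\end{proof}

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:entropy}}

We use complex interpolation in the manner of Beigi \cite{Beigi}. By continuity on finite time intervals, we may assume $\rho\succ0$. Then $\rho_s\succ0$ for all $s$, and
\[
-\frac d{ds}D(\rho_s\|\sigma)=-\tr\big[(\log\rho_s-\log\sigma)\,\cL^\dagger\rho_s\big].
\]
Since $D\ge0$, it suffices to show that every $\rho\succ0$ satisfies
\begin{equation}\label{eq:EP}
\cE(\sqrt\rho)\le-\tr\big[(\log\rho-\log\sigma)\,\cL^\dagger\rho\big].
\end{equation}

On the strip $0\le\Re z\le1$, define the bounded analytic functions
\[
a(z)=\sigma^{-z/2}\rho^z\sigma^{-z/2},\qquad b(z)=\sigma^{z/2}\rho^{1-z}\sigma^{z/2},\qquad f_t(z)=\tr\big[a(z)\,\Phi_t^\dagger(b(z))\big].
\]
If $\Re z=0$, then $a(z)$ is unitary and $\|b(z)\|_1=1$, so $|f_t(z)|\le1$. If $\Re z=1$, then $a(z)=\sigma^{-1/2}r\sigma^{-1/2}$ with $\|r\|_1=1$, and $b(z)=\sigma^{1/2}u\sigma^{1/2}$ with $u$ unitary. So $|f_t(z)|=|\tr r\,\Phi_t^\sharp(u)|\le1$. By the three lines theorem, $|f_t|\le1$ on the whole strip.

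Since $f_0\equiv1$, the function
\[
F(z)=\lim_{t\downarrow0}\frac{1-f_t(z)}t=-\tr\big[a(z)\,\cL^\dagger(b(z))\big]
\]
has nonnegative real part on the strip. We have $\Re F(\frac12)=\cE(\sqrt\rho)$. Because $\tr\cL^\dagger(\cdot)=0$, we also have $F(0)=0$, and $F'(0)$ is the right side of \eqref{eq:EP}. Harnack's inequality on the disc $|z-\frac12|<\frac12$ gives
\[
\Re F(x)\ge\frac x{1-x}\,\Re F(\tfrac12)\qquad(0<x<\tfrac12).
\]
Dividing by $x$ and letting $x\to0$ proves \eqref{eq:EP}. \qed

\end{document}
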